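\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{claim}{Claim}

\newcommand{\C}{\mathop{\&}}
\newcommand{\Pow}{\mathrm{Pow}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Conjunctive grammars for the copy language\\ and for primitive words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The copy language $\{ww \mid w \in \Sigma^*\}$ is proved to have a conjunctive grammar.
A grammar for its variant with a centre marker has been known since 2001,
whereas the unmarked language was suspected to have none.
Conjunctive grammars are also constructed for the set of all $r$-th powers,
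for the set of primitive words, and for the complements of these languages.
Over a one-letter alphabet, there is a grammar for $\{a^{n^2} \mid n \ge 0\}$
and for the values of any other polynomial,
and a language is in $\mathrm{P}$ if and only if it becomes conjunctive
once all lengths are raised to a suitable fixed power.
All these results come from one simulation theorem:
a conjunctive grammar can evaluate recurrences that attach values of unbounded size
to substrings whose lengths are divisible by large powers of two.
The results carry over to conjunctive categorial grammars.
\end{abstract}

\section{Introduction}

This paper shows that unbounded copying,
with nothing to mark where the second copy begins,
can be expressed using concatenation, disjunction and conjunction alone.

The \emph{copy language} $\{ww \mid w \in \{a,b\}^*\}$
is the usual abstraction of reduplication and of cross-serial dependencies.
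These are the phenomena by which Culy~\cite{Culy} and Shieber~\cite{Shieber}
argued that natural languages are not context-free,
and so this language is among the first tests for any extension of context-free grammars.
Extensions with discontinuous constituents,
such as the grammars of Seki et al.~\cite{Seki},
pass the test easily, since they can grow the two copies side by side.

Another way of extending context-free grammars
is to keep the constituents contiguous and to add logical operations.
This leads to \emph{conjunctive grammars}, introduced by Okhotin~\cite{Conjunctive},
and to \emph{Boolean grammars}~\cite{Boolean}, which also have negation.
Kuznetsov and Okhotin~\cite{KO} found a lexicalized equivalent of the former,
the \emph{conjunctive categorial grammars}.

The first paper on conjunctive grammars~\cite{Conjunctive}
contains a grammar for $\{wcw \mid w \in \{a,b\}^*\}$,
which measures all distances from the marker $c$.
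The complement of the unmarked copy language is context-free,
and hence the language itself has a Boolean grammar~\cite{Boolean}.
Whether it has a conjunctive grammar has remained open.
It has been the natural candidate for separating conjunctive grammars from Boolean grammars,
and for proving that the former are not closed under complementation;
see the survey by Okhotin~\cite{Survey} for these problems.
Okhotin~\cite[Sect.~3]{Programming} has explicitly suggested
that it may have no conjunctive grammar at all.
In Lambek grammars with additives, studied by Kanazawa~\cite{Kanazawa},
a mark can be removed by a symbol-to-symbol homomorphism.
This route is closed for conjunctive grammars unless $\mathrm{P}=\mathrm{NP}$,
because such a homomorphic image of a conjunctive language can be NP-complete~\cite{KO}.

We prove that the copy language is conjunctive.
The same holds for the set of \emph{primitive words},
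that is, of non-empty strings that are not powers of shorter strings.
Whether the latter language is context-free is a well-known problem,
treated in a book by D\"om\"osi and Ito~\cite{DomosiIto};
Petersen~\cite{Petersen} proved that it has no unambiguous context-free grammar.

The difficulty is as follows.
To test a string of length $2n$, one has to compare symbols at distance $n$.
The comparisons must be made by shorter substrings,
and these do not know $n$.
Nor can a substring answer for every $n$ separately,
because a grammar records only a bounded number of bits about it.
Our solution rests on two observations.
First, the distances at which a long substring repeats itself
form a few arithmetic progressions,
and so the answers for all $n$ together have a short description.
Second, a grammar can store and process such descriptions,
as long as they are needed only for substrings of ``round'' length:
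the strings of nearby lengths serve as memory cells.

The first observation is standard in string algorithms.
It was used, for instance, by Plandowski and Rytter~\cite{PlandowskiRytter},
and, for prefixes of geometrically growing length,
by Porat and Porat~\cite{Porat} and by Breslauer and Galil~\cite{BreslauerGalil}.
The second observation builds on the discovery by Je\.z~\cite{Jez}
that conjunctive grammars can manipulate the positional notation of lengths.
Je\.z and Okhotin~\cite{JO,JOcomplexity} developed it
into simulations of cellular automata and of alternating Turing machines,
in which a configuration is written in the digits of a length.
We use one of their theorems, but our simulation is of a different kind.
The digits of a length hold only the \emph{address} of a cell,
while the content of the cell depends on the symbols of the string.

The necessary definitions are recalled in Section~\ref{S:grammars}.
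Section~\ref{S:recurrences} introduces \emph{multiscale recurrences},
the model in which all our constructions are written,
and Section~\ref{S:simulation} proves that conjunctive grammars can simulate it.
The main result, on the copy language, higher powers and primitive words,
is established in Section~\ref{S:copy}.

In Section~\ref{S:unary}, the same method is applied to one-letter alphabets.
The earlier constructions~\cite{Jez,JO,JOcomplexity}
describe sets of numbers defined in terms of their digits.
We obtain grammars for the values of any polynomial, for the factorials and for the Fibonacci numbers,
as well as a characterization of unary languages in $\mathrm{P}$ by conjunctive grammars.

\section{Conjunctive Grammars and Conditions on Length}\label{S:grammars}

Let $\Sigma$ be a finite alphabet.
The symbols of a string $x$ are $x[0], \ldots, x[|x|-1]$,
and $x[i,j)$ denotes the substring $x[i] \ldots x[j-1]$.
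For a positive integer $n$, its \emph{valuation} $v(n)$
is the greatest $k$ such that $2^k$ divides $n$.
Binary digits are numbered from the least significant one, starting with $0$.

A \emph{conjunctive grammar}~\cite{Conjunctive}
has a finite set $N$ of non-terminal symbols, one of them initial,
and finitely many rules
\[
	A \to \beta_1 \C \ldots \C \beta_r
	\qquad (A \in N, \ r \ge 1, \ \beta_1, \ldots, \beta_r \in (\Sigma \cup N)^*).
\]
The languages $L(A)$ are the least ones satisfying
$L(A) \supseteq L(\beta_1) \cap \ldots \cap L(\beta_r)$ for every rule.
Here $L(a)=\{a\}$ for $a \in \Sigma$,
and $L(\beta)$ is the concatenation of the languages of the symbols of $\beta$.
Thus, a string is in $L(A)$ if and only if it satisfies all conjuncts of some rule for $A$.
The language of the initial symbol is called \emph{conjunctive}.

Conjunctive languages include all context-free languages,
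are recognized in cubic time,
and are closed under union, intersection, concatenation and reversal.
In particular, finitely many strings can always be added or removed.

By an \emph{expression in $X$} we mean a term
built from a variable $X$ and from conjunctive languages
using union, intersection and concatenation.
Such an expression, with a non-terminal symbol substituted for $X$,
may be used as a conjunct in a rule:
it suffices to introduce a new non-terminal symbol for each subterm.

For a set of natural numbers $T$, let $\Sigma^T=\{x \in \Sigma^* \mid |x| \in T\}$.
If $\{a^n \mid n \in T\}$ is conjunctive, then so is $\Sigma^T$:
replace $a$ in the grammar with a non-terminal symbol that generates $\Sigma$.

\begin{oldtheorem}[Je\.z and Okhotin~\cite{JO}]\label{Th:JO}
If the set of binary notations, without leading zeros, of the elements of $T$
is recognized by a trellis automaton,
then the language $\{a^n \mid n \in T\}$ is conjunctive.
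\end{oldtheorem}

All we need to know about trellis automata
is that they recognize every linear context-free language
and that their languages are closed under Boolean operations, see Okhotin~\cite{Trellis}.
Call a set $T$ of positive integers \emph{simple}
if the binary notations of its elements
form a Boolean combination of linear context-free languages.
By Theorem~\ref{Th:JO}, the language $\Sigma^T$ is conjunctive for every simple $T$.

\section{Multiscale Recurrences}\label{S:recurrences}

A \emph{site} is a pair $(k,x)$,
where $k \ge 0$ and $x$ is a string of length $m \cdot 8^k$ for some integer $m \ge 2$.
The number $k$ is the \emph{level} of the site, and $m$ is its \emph{size}.

Fix a constant $c \ge 32$.
Let $(k,x)$ be a site of size $m$,
let $\delta \in \{-1,0,1\}$ and let $a,b \in \{0, \ldots, c\}$.
The \emph{$(\delta,a,b)$-neighbour} of this site is the pair $(k+\delta, x')$, where
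\[
	x' = x\big[\,a \cdot 8^{k-1},\ (m-1)8^k - b \cdot 8^{k-1}\big).
\]
It exists if both bounds are integers, the first is less than the second,
and the resulting pair is a site.
Note that a neighbour never includes any of the last $8^k$ symbols of $x$.
For $k \ge 1$, the neighbour exists
if and only if $(8(m-1)-a-b)/8^{1+\delta}$ is an integer greater than $1$.
Since $c \ge 32$, this depends on $m$ only through
\[
	\sigma(m) = (\min(m,c),\ m \bmod 8).
\]

A \emph{multiscale recurrence} assigns a binary string $f_k(x)$, called the \emph{value}, to every site $(k,x)$.
It is given by the constant $c$ and by a deterministic multi-tape Turing machine,
which writes $f_k(x)$ on its output tape when given the following data:
\begin{enumerate}
\item the level $k$, in unary, and the pair $\sigma(m)$;
\item for each triple $(\delta,a,b)$, the value of the corresponding neighbour,
	or a mark saying that it does not exist;
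\item if $k=0$, also the last two symbols of $x$.
\end{enumerate}
On the data arising at the sites of level $k$,
the machine must halt within $O(2^{k/3})$ steps,
where the constant does not depend on $x$.
Neighbours are strictly shorter than $x$, so the values are well defined.
The language \emph{defined} by the recurrence
consists of all $x$ with $|x| \ge 2$ for which $f_0(x)$ begins with $1$.

The values at level $k$ have length $O(2^{k/3})$.
Hence each level has finitely many possible values,
but their number may grow with the level.
We shall freely use values that are tuples of several components.
In this way, a recurrence can be extended with new components,
increasing $c$ if necessary.

\begin{example}\label{Ex:ends}
A recurrence can maintain in $f_0(x)$
the first symbol of $x$ and its last four symbols (all of them, if $|x|<4$).
For $|x|=2$, these are given to the machine.
For a longer string, they are obtained from its last symbol
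and from the value of the $(0,0,0)$-neighbour,
which is $x$ without its last symbol.
\end{example}

\section{Simulation of Recurrences by Conjunctive Grammars}\label{S:simulation}

All grammars in this paper are obtained from the following theorem.

\begin{theorem}\label{Th:simulation}
If a language is defined by a multiscale recurrence,
then this language and its complement are both conjunctive.
\end{theorem}

The computations at level $k$ will be carried out by the strings whose length has valuation $k$.
These strings have to refer to substrings at distances depending on $k$,
although the grammar is finite.
This is made possible by the next two lemmas.

For integers $\alpha, \beta$ and for languages $X,Y$, let $X \circ_{\alpha,\beta} Y$
be the set of all strings $yz$, with non-empty $y \in X$ and $z \in Y$, such that
\[
	v(|y|)=v(|yz|)+\alpha \qquad\text{and}\qquad v(|z|)=v(|yz|)+\beta.
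\]

\begin{lemma}\label{Lm:valuation}
For all $\alpha$ and $\beta$, there is a finite family of triples of simple sets $(T_0,T_1,T_2)$,
such that, for all $X$ and $Y$,
\[
	X \circ_{\alpha,\beta} Y =
	\bigcup_{(T_0,T_1,T_2)} \Big( \Sigma^{T_0} \cap (X \cap \Sigma^{T_1})(Y \cap \Sigma^{T_2}) \Big).
\]
\end{lemma}

\begin{proof}
Let $R=|\alpha|+|\beta|+1$.
Define the \emph{type} of a positive integer $n$
as the pair $(v(n) \bmod R,\ (n/2^{v(n)}) \bmod 2^R)$.
There are finitely many types,
and the binary notations of the numbers of each type form a regular language.
Call a triple of positive integers $(n_0,n_1,n_2)$ \emph{good}
if $n_0=n_1+n_2$, $v(n_1)=v(n_0)+\alpha$ and $v(n_2)=v(n_0)+\beta$.
The family consists of the triples of types of all good triples,
with each type regarded as a set of numbers.

The inclusion from left to right is immediate.
For the converse, let $(n_0,n_1,n_2)$ be good,
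and let $n'_0=n'_1+n'_2$, where each $n'_i$ has the same type as $n_i$.
We have to show that $(n'_0,n'_1,n'_2)$ is good.
Multiplying all six numbers by the same power of two
preserves goodness, in both directions, and equality of types.
So we may assume that the least of $v(n_0)$, $v(n_1)$, $v(n_2)$ is divisible by $R$.

Write the numbers in base $2^R$.
The lowest non-zero digits $d_0,d_1,d_2$ of $n_0,n_1,n_2$ stand in the same position,
and $d_0 \equiv d_1+d_2 \pmod{2^R}$.
As $d_1$ and $d_2$ are non-zero, $d_0$ differs from both of them.
The lowest non-zero digit of a number is determined by its type,
so for $n'_i$ it is again $d_i$.
If these digits stood in different positions in $n'_1$ and in $n'_2$,
then the lowest non-zero digit of $n'_0$ would be $d_1$ or $d_2$, which is impossible.
Therefore, they stand in the same position.
Since $d_1+d_2 \not\equiv 0 \pmod{2^R}$, the lowest non-zero digit of $n'_0$ stands there as well.
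It follows that $v(n'_i)-v(n'_0)=v(d_i)-v(d_0)=v(n_i)-v(n_0)$ for $i=1,2$.
\end{proof}

A \emph{trimming} is a partial function $\theta$ on strings of the following kind.
It is applied to a non-empty string $u$ with $v(|u|)=k \ge 4$.
Denoting $\lambda=2^k$, it deletes
\[
	a \lambda^3/8 \ \text{ symbols on the left}
	\qquad\text{and}\qquad
	b \lambda^3/8 + d \lambda^2/4 + 2e\lambda + \eta\lambda \ \text{ symbols on the right}.
\]
Here $a,b,d \ge 0$ and $e \ge -d$ are integers, $\eta \in \{0,\frac12,1\}$,
and these five constants do not depend on $u$.
The result $\theta(u)$ is defined if $u$ is longer than the total number of symbols to be deleted
and, in the case $\eta=1$, if the remaining length has valuation $k+1$.

\begin{lemma}\label{Lm:trimming}
For every trimming $\theta$, there is an expression in $X$
that is equal to $\theta^{-1}(X)$ for every language $X$.
\end{lemma}

\begin{proof}
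For $k \ge 4$, the numbers
\[
	2\lambda, \qquad \lambda^2/4-2\lambda, \qquad \lambda^3/8-2\lambda
\]
have binary notations $10^{k+1}$, $1^{k-3}0^{k+1}$ and $1^{2k-4}0^{k+1}$, respectively.
As $k$ varies, each of them runs through a simple set $D$
with exactly one element of valuation $k+1$ for every $k \ge 4$.
Deleting that many symbols from $u$ does not change the valuation of its length.
Hence the pre-image of $X$ under such a deletion
is $X \circ_{0,1} \Sigma^D$ if the symbols are deleted on the right,
and $\Sigma^D \circ_{1,0} X$ if they are deleted on the left.

A trimming with $\eta=0$ is a composition of a fixed number of these deletions, because
\[
	\lambda^3/8=(\lambda^3/8-2\lambda)+2\lambda
	\qquad\text{and}\qquad
	d\lambda^2/4+2e\lambda = d(\lambda^2/4-2\lambda)+(d+e) \cdot 2\lambda.
\]
If $\eta \ne 0$, the remaining $\eta\lambda$ symbols are deleted last.
With $D$ now being the set of powers of two,
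the pre-image of $X$ under this last deletion
is $X \circ_{-1,-1} \Sigma^D$ for $\eta=\frac12$,
and $X \circ_{1,0} \Sigma^D$ for $\eta=1$.
By Lemma~\ref{Lm:valuation}, all these pre-images are given by expressions.
It remains to substitute them into each other
and to intersect the result with the regular condition $v(|u|) \ge 4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:simulation}]
\textbf{The machine.}
Define the \emph{output row} of a site $(k,x)$
as the tape that holds the symbols of $1^k \, 0 \, f_k(x) \, \$$ in the cells $0,2,4,\ldots$,
and is blank elsewhere.

The \emph{input row} of a site of level $k \ge 1$ and of size $m$
has one track for each triple $(\delta,a,b)$.
If the corresponding neighbour does not exist, the track is blank.
Otherwise, the cell $s$ of the track is a copy of the cell $s'$ of that neighbour's output row, where
\begin{equation}\label{Eq:copy}
	s' = \begin{cases}
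		2s, & \text{if } \delta=-1,\\
		s, & \text{if } \delta=0,\\
		(s-1)/2, & \text{if } \delta=1 \text{ and $s$ is odd}.
	\end{cases}
\end{equation}
For $\delta=1$, the even cells of the track are blank.
In addition, the cell $0$ holds $\sigma(m)$.

In all three cases, the track contains the entire word written in the neighbour's output row,
with at most three blanks before each of its symbols.
The $(-1,0,0)$-neighbour always exists, and its track reveals $k$.
Thus, the input row occupies $O(2^{k/3})$ cells and contains all the data needed to compute $f_k(x)$.
By the usual quadratic simulation of several tapes by one,
there is a single deterministic one-tape machine $M$
that starts in the cell $0$, never moves to the left of it,
and transforms the input row of any site of level $k \ge 1$
into its output row in $O(2^{2k/3})$ steps.
After halting, $M$ is assumed to repeat its configuration.

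Fix $k_0 \ge 4$ such that, for every site of level $k \ge k_0$, with $\lambda=2^k$,
the input row is blank from the cell $\lambda/8$ onwards,
and $M$ halts in fewer than $\lambda/8$ steps.
The computation then fits in a table with the rows $t=0,\ldots,\lambda-1$
and the columns $s=0,\ldots,\lambda/2-1$.
The entry $(t,s)$ is the symbol in the cell $s$ at time $t$,
along with the state of $M$ if the head is there.
The entries range over a fixed finite set $\Gamma$.

\medskip\noindent\textbf{The layout.}
Let $u$ be a string with $v(|u|)=k \ge k_0$, and let $\lambda=2^k$, so that $\lambda^3=8^k$.
Its length has a unique representation
\begin{equation}\label{Eq:address}
	|u| = (m-1)\lambda^3 + t\lambda^2 + (2s+1)\lambda
	\qquad (m \ge 1, \quad 0 \le t<\lambda, \quad 0 \le s<\lambda/2).
\end{equation}
If $m \ge 2$, then $u$ is called a \emph{working string}.
Its \emph{content} is the entry $(t,s)$ in the table of the site $(k,x)$,
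where $x$ is any string of length $m\lambda^3$ beginning with $u$.
The choice of $x$ is irrelevant,
because the input row does not depend on the last $\lambda^3$ symbols of $x$.

In the binary notation of $|u|$, the number $s$ occupies the positions from $k+1$ to $2k-1$,
the number $t$ those from $2k$ to $3k-1$,
and $m-1$ those from $3k$ onwards.
Consider the conditions
\begin{equation}\label{Eq:tests}
	k=k_0, \quad t=0, \quad s=0, \quad s=\lambda/2-1, \quad s<\lambda/8, \quad s \text{ is odd},
	\quad \sigma(m) \text{ has a given value}.
\end{equation}
On working strings, each of them is a Boolean combination
of regular conditions on the notation
and of statements of the form ``the digit $h$ occurs in some position between $ik+i'$ and $jk+j'$'',
with constant $h,i,i',j,j'$, and with the upper bound possibly absent.
The same applies to the condition of being a working string.
Such a statement defines the set of notations $y\,h\,z\,1\,0^k$,
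where $y$ and $z$ are strings of digits and $|z|$ is bounded by linear functions of $k$.
This is a linear context-free language.
Therefore, the conditions~\eqref{Eq:tests}
split the lengths of working strings into finitely many simple sets.
For $k=k_0$, we split these sets further, according to the exact value of $s$.
The resulting simple sets are called \emph{classes}.

\medskip\noindent\textbf{The grammar.}
There is a non-terminal symbol $W_\gamma$ for each $\gamma \in \Gamma$,
and a non-terminal symbol $A_{k,g}$ for each $k<k_0$
and for each of the finitely many values $g$ that occur at level $k$.
The rules are designed to satisfy the following claim.

\begin{claim}
The language $L(W_\gamma)$ consists of all working strings with content $\gamma$.
The language $L(A_{k,g})$ consists of all $x$ such that $(k,x)$ is a site and $f_k(x)=g$.
\end{claim}

There are three kinds of rules. In the first two, a class $T$ is fixed.

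\emph{Case 1: a working string $u$ with $t \ge 1$.}
Its content is a function of the entries $(t-1,s-1)$, $(t-1,s)$ and $(t-1,s+1)$.
By~\eqref{Eq:address}, these are the contents of the strings obtained from $u$
by deleting the last $\lambda^2+2\lambda$, $\lambda^2$ and $\lambda^2-2\lambda$ symbols.
These deletions are trimmings $\theta_1$, $\theta_2$, $\theta_3$.
Whenever the entries $\gamma_1,\gamma_2,\gamma_3$ yield $\gamma$ by a step of $M$,
there is a rule
\begin{equation}\label{Eq:rule}
	W_\gamma \to \Sigma^T \C \theta_1^{-1}(W_{\gamma_1}) \C \theta_2^{-1}(W_{\gamma_2}) \C \theta_3^{-1}(W_{\gamma_3}).
\end{equation}
Its conjuncts are provided by Theorem~\ref{Th:JO} and Lemma~\ref{Lm:trimming}.
If the class specifies $s=0$ or $s=\lambda/2-1$,
then the conjunct for the missing entry is omitted.

\emph{Case 2: a working string $u$ with $t=0$.}
If $s \ge \lambda/8$, the content $\gamma$ is blank, and the rule is $W_\gamma \to \Sigma^T$.
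Let $s<\lambda/8$.
The class determines $\sigma(m)$, whether $s=0$,
and which tracks copy a symbol according to~\eqref{Eq:copy}.
Consider such a track, with the neighbour $(k+\delta,x')$ given by $(\delta,a,b)$.

First assume that $k+\delta \ge k_0$, and let $\lambda'=2^{k+\delta}$.
Then $s'<\lambda'/2$, and the symbol to be copied
is in the entry $(\lambda'-1,s')$ of the neighbour's table.
By~\eqref{Eq:address}, this entry is the content of the prefix of $x'$
of length $|x'|-\lambda'^2+(2s'+1)\lambda'$.
That prefix is obtained from $u$ by deleting $a\lambda^3/8$ symbols on the left and
\[
	b\lambda^3/8+\lambda'^2+(2s+1)\lambda-(2s'+1)\lambda'
	\;=\; b\lambda^3/8+
	\begin{cases}
		\lambda^2/4+\lambda/2, & \text{if } \delta=-1,\\
		\lambda^2, & \text{if } \delta=0,\\
		4\lambda^2+\lambda, & \text{if } \delta=1,
	\end{cases}
\]
symbols on the right.
These numbers do not depend on $s$,
and the length of the prefix has valuation $k+\delta$.
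Hence the prefix is $\theta(u)$ for a fixed trimming $\theta$,
and its content is tested by a conjunct $\theta^{-1}(W_{\gamma'})$.

The only other possibility is $k=k_0$ and $\delta=-1$.
Then the class determines $s$,
and $x'$ is obtained from $u$ by deleting fixed numbers $i$ and $j$ of symbols from its two ends.
The whole value $g$ of the neighbour is tested by a conjunct $\Sigma^i A_{k_0-1,g} \Sigma^j$.

For each combination of outcomes of these tests, there is a rule similar to~\eqref{Eq:rule}.
Its left-hand side is $W_\gamma$, where $\gamma$ is the resulting entry of the initial configuration.

\emph{Case 3: a site $(k,x)$ with $k<k_0$.}
Being a site of level $k$, having a given $\sigma(m)$
and ending with two given symbols are regular conditions on $x$.
They determine which neighbours exist.
Each neighbour is obtained by deleting fixed numbers of symbols from the ends of $x$.
If its level $k'$ is less than $k_0$,
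its value is tested by a conjunct $\Sigma^i A_{k',g'} \Sigma^j$.
If its level is $k_0$,
its value is read off the $2^{k_0-1}$ entries in the last row of its table,
each tested by a conjunct $\Sigma^i W_{\gamma'} \Sigma^j$ with fixed $i$ and $j$.
For every combination of the regular conditions and of the outcomes that actually occurs,
there is a rule for $A_{k,g}$, where $g$ is the value prescribed by the recurrence.

\medskip
The claim is proved by induction on the length of the string.
A rule for $W_\gamma$ applies only to working strings,
and a rule for $A_{k,g}$ only to sites of level $k$.
Each conjunct that involves one of these non-terminal symbols
refers to a single, strictly shorter substring.
By the induction hypothesis, it holds
if and only if it names the true content or the true value of that substring.
Hence the rule listing the true outcomes applies, and no rule listing other outcomes does.
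By construction, the left-hand side of this rule
names the true content or the true value of the whole string.

Finally, the language defined by the recurrence
is the union of $L(A_{0,g})$ over all $g$ beginning with $1$.
Its complement is the union over all other $g$,
together with the strings of length less than $2$.
\end{proof}

In our applications, a site at a high level
finds the answers for a whole interval of lengths at once.
These answers then have to be delivered to the individual lengths,
and this is always done in the same way.

A \emph{block} of level $k$ is an interval $I_{k,j}=\{j \cdot 8^k, \ldots, (j+1)8^k-1\}$.
The blocks $I_{K,J}$ with $K \ge 0$ and $100 \le J<800$ partition the set of integers $n \ge 100$.
If $|x|$ lies in such a block $I_{K,J}$,
then the site $(K,y)$, with $y=x[0,(J-1)8^K)$, is called the \emph{head} of $x$.
A subset of a block of level $k$ is always represented
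by a \emph{code} of the set of its offsets from the beginning of the block,
which is a subset of $\{0,\ldots,8^k-1\}$.
To \emph{restrict} a code of $D \subseteq \{0,\ldots,8^{k+1}-1\}$ to a digit $i \in \{0,\ldots,7\}$
means to compute a code of $\{z \mid 0 \le z<8^k,\ i \cdot 8^k+z \in D\}$.

\begin{lemma}\label{Lm:delivery}
Let a multiscale recurrence compute,
at every site $(K,y)$ of size $J-1$ with $100 \le J<800$,
a code of a set $E(K,y) \subseteq I_{K,J}$.
Assume that these codes can be repeatedly restricted by a multi-tape Turing machine,
which is given $k$ and $i$ and passes from level $k+1$ to level $k$ in $O(2^{k/3})$ steps.
Then the language
\[
	\{x \mid |x| \ge 100 \text{ and } |x| \in E(K,y), \text{ where $(K,y)$ is the head of $x$}\}
\]
and its complement are conjunctive.
\end{lemma}

\begin{proof}
Assume that $c \ge 800$.
Add a component to the value of every site of size $j-1$ with $j \ge 100$.
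At level $k$, this is a code of a subset of $I_{k,j}$.
If $j<800$, it is the given code of $E$.
Otherwise, let $j=8j'+i$ with $0 \le i<8$.
The $(1,0,8(i+6))$-neighbour is the prefix of length
\[
	(j-2)8^k-(i+6)8^k=(j'-1)8^{k+1},
\]
and $j' \ge 100$, so it holds a code of a subset of $I_{k+1,j'}$.
The new component is the restriction of that code to the digit $i$.
Both the digit and the case distinction are determined by $\sigma(j-1)$.

Let $x$ have the head $(K,y)$, and let $I_{k,j}$, with $k \le K$, contain $|x|$.
By downward induction on $k$, the prefix of $x$ of length $(j-1)8^k$
holds at level $k$ a code of $E(K,y) \cap I_{k,j}$.
For $k=0$, this prefix is the $(0,0,0)$-neighbour of $(0,x)$, and the block is $\{|x|\}$.
Only finitely many codes occur at level $0$,
so the site $(0,x)$ can tell whether $|x| \in E(K,y)$.
It writes the answer as the first bit of its value, and writes $0$ if $|x|<100$.
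Now Theorem~\ref{Th:simulation} applies.
\end{proof}

\section{The Copy Language and Primitive Words}\label{S:copy}

For $r \ge 2$, let $\Pow_r=\{w^r \mid w \in \Sigma^*\}$,
and let $\Pow_*=\bigcup_{r \ge 2} \Pow_r$.
Then $\Pow_2$ is the copy language,
and the complement of $\Pow_*$ is the set of primitive words.
We can now prove the main result.

\begin{theorem}\label{Th:copy}
Over every finite alphabet,
the languages $\Pow_r$ for $r \ge 2$, the language $\Pow_*$,
and the complements of all these languages are conjunctive.
In particular, the copy language and the set of primitive words are conjunctive.
\end{theorem}

A number $p \ge 1$ is a \emph{period} of $x$
if $x[i]=x[i+p]$ whenever both sides are defined.
Thus, a non-empty string $x$ is in $\Pow_r$ if and only if $|x|/r$ is an integer and a period of $x$.
The proof relies on the classical periodicity lemma.

\begin{oldtheorem}[Fine and Wilf~\cite{FineWilf}]\label{Th:FW}
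A string of length at least $p+q$ with the periods $p$ and $q$ also has the period $\gcd(p,q)$.
\end{oldtheorem}

We shall also use the following \emph{extension property}:
if $x$ has a period $p$,
and a substring of $x$ of length at least $p$ has a period $g$ dividing $p$,
then $x$ has the period $g$.
Indeed, any two positions of $x$ congruent modulo $g$
can be moved into that substring by steps of $p$,
which changes neither their symbols nor their residues modulo $g$.

For a site $(k,x)$ of size $j+4$, with $j \ge 0$, let
\[
	P_k(x)=\big\{\, z \mid 0 \le z<8^k, \ \ x[\,j \cdot 8^k+z,\ (j+1)8^k+z)=x[0,8^k) \,\big\}.
\]
These are the offsets of those positions in the block $I_{k,j}$
at which the prefix of length $8^k$ occurs.
Below, a \emph{progression} is a finite arithmetic progression, possibly empty.
It is coded by its first element, its difference and its number of elements, all in binary,
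with the undefined parameters set to zero.
So a progression contained in $\{0,\ldots,8^k-1\}$ has a code of length $O(k+1)$.

\begin{lemma}\label{Lm:occurrences}
Each set $P_k(x)$ is a progression,
and there is a multiscale recurrence that computes its code at every site of size at least $4$.
\end{lemma}

\begin{proof}
The first statement is well known, see, e.g., Plandowski and Rytter~\cite{PlandowskiRytter};
we recall the argument.
Let $p_1<p_2<p_3$ be consecutive positions in $I_{k,j}$ at which $u=x[0,8^k)$ occurs.
Then $d_1=p_2-p_1$ and $d_2=p_3-p_2$ are periods of $u$, and $d_1+d_2<|u|$.
By Theorem~\ref{Th:FW}, $g=\gcd(d_1,d_2)$ is a period of $u$.
The string $x[p_1,p_2+|u|)$ has the period $d_1$,
and so, by the extension property, it has the period $g$.
Hence $u$ occurs at $p_1+g$, which implies $d_1=g$.
In the same way, $d_2=g$.

At level $0$, the set $P_0(x)$ is $\{0\}$ if $x[0]=x[|x|-4]$, and is empty otherwise.
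These two symbols are provided by Example~\ref{Ex:ends}.

Let $k \ge 1$.
For $a,i \in \{0,\ldots,7\}$, consider the substring
\[
	x_{a,i}=x\big[\,a \cdot 8^{k-1},\ (a+8j+i+4)8^{k-1}\big).
\]
The pair $(k-1,x_{a,i})$ is a site of size $(8j+i)+4$,
and it is the $(-1,\,a,\,20-a-i)$-neighbour of $(k,x)$.
Split the prefix of length $8^k$ into eight equal parts.
For $0 \le z<8^{k-1}$, the statement $z \in P_{k-1}(x_{a,i})$
means that the part number $a$ reappears $j \cdot 8^k+i \cdot 8^{k-1}+z$ positions later.
Therefore,
\[
	P_k(x)=\bigcup_{i=0}^{7}\Big( i \cdot 8^{k-1}+\bigcap_{a=0}^{7} P_{k-1}(x_{a,i}) \Big).
\]
An intersection of progressions is a progression,
and its code is found by the extended Euclidean algorithm.
The union is known to be a progression,
so its code is determined by its two least elements and its cardinality.
All this takes time polynomial in $k$, which is within the bound $O(2^{k/3})$.
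\end{proof}

From these sets, the head of a string can find its periods, up to a small uncertainty.

\begin{lemma}\label{Lm:periods}
There is a multiscale recurrence that computes,
at every site $(K,y)$ of size $J-1$ with $100 \le J<800$,
a set of positive integers $\Pi$,
represented as a union of at most $400$ progressions with codes of length $O(K+1)$.
For every string $x$ of length $n$ with the head $(K,y)$, the following holds:
\begin{enumerate}
\item every period $p \le n/2$ of $x$ belongs to $\Pi$;
\item every element of $\Pi$ is a period of the prefix of $x$ of length $\lceil 11n/12 \rceil$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend the recurrence from Lemma~\ref{Lm:occurrences}, taking $c=6400$.
For $0 \le j \le J/2$ and $0 \le a \le J-j-6$, let $y_{a,j}=y[\,a \cdot 8^K,\ (a+j+4)8^K)$.
Then $(K,y_{a,j})$ is the $(0,\,8a,\,8(J-j-6-a))$-neighbour of $(K,y)$.
Hence the progressions
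\[
	\Pi_j = j \cdot 8^K+\bigcap_{a=0}^{J-j-6} P_K(y_{a,j})
\]
can be computed at $(K,y)$ in time polynomial in $K$.
Let $\Pi$ be their union, with $0$ removed.

A positive number $p \in I_{K,j}$ belongs to $\Pi_j$
if and only if $y[i]=y[i+p]$ for all $i<(J-j-5)8^K$.
A period $p \le n/2$ of $x$ satisfies this condition,
and it lies in a block with $j \le J/2$, because $n<(J+1)8^K$.
This proves the first statement.
Conversely, the condition makes $p$ a period of the prefix of length
\[
	(J-j-5)8^K+p \;\ge\; (J-5)8^K \;>\; \frac{J-5}{J+1}\,n \;\ge\; \frac{95}{101}\,n \;>\; \frac{11}{12}\,n.
	\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:copy}]
Let $r$ be either an integer greater than $1$ or the symbol $*$.
It is enough to consider strings of length $n \ge 100$.
Call a number $p$ \emph{suitable} for $n$
if $n=rp$, in the case of an integer $r$,
and if $p$ is a proper divisor of $n$, in the case $r=*$.
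Then $x \in \Pow_r$ if and only if $x$ has a period suitable for $|x|$.

Extend the recurrence from Lemma~\ref{Lm:periods}, so that it computes the set
\[
	E(K,y)=I_{K,J} \cap
	\begin{cases}
		\{rp \mid p \in \Pi\}, & \text{if $r$ is an integer},\\
		\{2p \mid p \in \Pi\} \cup \{3q,4q,5q,\ldots\}, & \text{if } r=*.
	\end{cases}
\]
Here $q=\min \Pi$; if $\Pi$ is empty, then so is $E(K,y)$.
This set is coded by a list of at most $401$ progressions.
Such a list is restricted from level $k+1$ to level $k$ term by term, in time polynomial in $k$.
By Lemma~\ref{Lm:delivery}, the language $L$ of all strings $x$
whose length belongs to the set $E$ of their head is conjunctive,
and so is its complement.

\begin{claim}
A string $x$ of length $n \ge 100$ is in $\Pow_r$
if and only if both $x$ and its reversal are in $L$.
\end{claim}

\textbf{The ``only if'' part.}
As $\Pow_r$ is closed under reversal, it suffices to show that $x \in L$.
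Let $p$ be a suitable period of $x$.
By Lemma~\ref{Lm:periods}, $p \in \Pi$.
This gives $n \in E(K,y)$ at once, unless $r=*$ and $p \le n/3$.
In that case, the prefix of length $\lceil 11n/12 \rceil$ has the periods $p$ and $q \le p$,
and by Theorem~\ref{Th:FW} it has the period $g=\gcd(p,q)$.
By the extension property, $g$ is a period of the whole string $x$, and therefore $g \in \Pi$.
Since $q$ is the least element of $\Pi$, we have $g=q$.
Thus $q$ divides $p$, and hence $n$.
As $n \ge 3q$, it follows that $n \in E(K,y)$.

\textbf{The ``if'' part.}
By Lemma~\ref{Lm:periods} and by the definition of $E$,
the prefix and the suffix of $x$ of length $\lceil 11n/12 \rceil$
have suitable periods $p_1$ and $p_2$, respectively.
They overlap in at least $5n/6$ symbols.
Let $g=\gcd(p_1,p_2)$; this number is suitable as well.

Both the prefix and the suffix have the period $g$.
This is obvious if $p_1=p_2$.
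Otherwise, $p_1$ and $p_2$ are distinct proper divisors of $n$,
so that $p_1+p_2 \le n/2+n/3=5n/6$.
Then the overlap has the period $g$ by Theorem~\ref{Th:FW},
and the extension property transfers it to the prefix and to the suffix.

Since the overlap is longer than $g$,
any two positions of $x$ at distance $g$ lie both in the prefix or both in the suffix.
So $g$ is a period of $x$, and $x \in \Pow_r$.

\medskip
By the claim, up to finitely many strings,
$\Pow_r$ is the intersection of $L$ with its reversal.
Its complement is, up to finitely many strings,
the union of the complement of $L$ with the reversal of that complement.
Both languages are therefore conjunctive.
\end{proof}

Kuznetsov and Okhotin~\cite[Thm.~1]{KO} proved that conjunctive categorial grammars
describe exactly those conjunctive languages that do not contain the empty string.
This gives a lexicalized form of the result.

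\begin{corollary}
The language $\{ww \mid w \in \Sigma^+\}$ and the set of primitive words
are described by conjunctive categorial grammars.
\end{corollary}

\section{Grammars over a One-Letter Alphabet}\label{S:unary}

Let $\Sigma=\{a\}$, and let $S$ be a set of natural numbers.
For $c \ge 800$, the machine at a head $(K,y)$ knows both $K$ and $J$,
and so it can try to compute the set $E(K,y)=S \cap I_{K,J}$ directly.
By Lemma~\ref{Lm:delivery}, a grammar for $\{a^n \mid n \in S\}$ exists
as soon as the intersections of $S$ with blocks have short and manageable codes.

\begin{theorem}\label{Th:polynomial}
Let $Q$ be a polynomial with rational coefficients that maps natural numbers to natural numbers.
Then the language $\{a^{Q(n)} \mid n \ge 0\}$ and its complement are conjunctive.
In particular, $\{a^{n^2} \mid n \ge 0\}$ is conjunctive.
\end{theorem}

\begin{proof}
Let $Q$ have degree $d \ge 1$, the constant case being trivial, and let $S$ be its set of values.
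The polynomial is strictly increasing from some point on.
Hence, for all sufficiently large $K$,
the elements of $S$ in any subinterval of a block $I_{K,J}$, with $100 \le J<800$,
are the values of $Q$ at consecutive integers, in increasing order.
For the remaining $K$, put $E(K,y)=\varnothing$;
this affects only finitely many strings.

Code the intersection of $S$ with a block of level $k$
by its cardinality $h$ and by its first $\min(h,d+1)$ offsets.
This takes $O(k+1)$ bits.
If $h>d+1$, then the offsets are the values at $0,\ldots,h-1$ of a polynomial of degree $d$,
which is recovered from the code by interpolation.
Thus, in any case, an offset can be computed from its number in time polynomial in $k$.
To restrict a code, use binary search to find
the first and the last offsets that lie in the required part of the block,
and then compute the first $d+1$ offsets in that part, or all of them if there are fewer.
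The code of $S \cap I_{K,J}$ is similarly obtained from $K$ and $J$,
by a binary search among the values of $Q$.
All these operations take time polynomial in the level, and Lemma~\ref{Lm:delivery} applies.
\end{proof}

For sparser sets, no algebraic structure is needed.

\begin{theorem}\label{Th:sparse}
Let $S$ be a set of natural numbers,
in which any two consecutive elements $n<n'$ satisfy $n'-n=\Omega(n^{9/10})$.
Assume that a multi-tape Turing machine, given $N$ in binary,
lists the elements of $S$ below $N$, in binary and in increasing order, in $O(N^{1/10})$ steps.
Then the language $\{a^n \mid n \in S\}$ and its complement are conjunctive.
\end{theorem}

\begin{proof}
Code a subset of a block of level $k$ by the list of all its offsets, each written with $3k$ bits.
All numbers in a block $I_{k,j}$ with $j \ge 100$ exceed $8^k$,
and so the block contains $O(8^{k/10})=O(2^{0.3k})$ elements of $S$.
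The code therefore has length $O((k+1)2^{0.3k})=O(2^{k/3})$.
It is restricted in linear time,
by selecting the offsets with the given three leading bits and deleting these bits.
The code of $S \cap I_{K,J}$ is extracted from the list of all elements below $800 \cdot 8^K$,
which is produced in $O(2^{0.3K})$ steps.
It remains to apply Lemma~\ref{Lm:delivery}.
\end{proof}

The factorials and the Fibonacci numbers clearly satisfy these assumptions.
The theorem also shows that, up to a polynomial stretching of lengths,
unary conjunctive grammars capture exactly polynomial time.

\begin{corollary}
A language $\{a^n \mid n \in T\}$ is in $\mathrm{P}$
if and only if the language $\{a^{n^d} \mid n \in T\}$ is conjunctive for some integer $d \ge 1$.
\end{corollary}

\begin{proof}
The ``if'' part holds because conjunctive languages are recognized in cubic time.
Conversely, let $n \in T$ be decidable in time $O(n^e)$, and take $d \ge 10(e+2)$.
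The elements of $S=\{n^d \mid n \in T\}$ below $N$
are listed in time $O(N^{(e+2)/d})=O(N^{1/10})$.
The gap after an element $n^d$ is at least $n^{d-1} \ge (n^d)^{9/10}$.
So Theorem~\ref{Th:sparse} applies to $S$.
\end{proof}

\section{Conclusion}

Conjunctive grammars, and with them conjunctive categorial grammars,
turn out to describe copying without any marker.
They also describe primitive words and the values of polynomials in unary notation.
Consequently, none of these languages
can witness the non-closure of conjunctive languages under complementation
or separate them from the languages of Boolean grammars.
Theorem~\ref{Th:simulation} is also relevant to the search for lower bounds:
although a grammar keeps only a bounded number of bits for each substring,
it can pool these bits over many substrings and run general computations on them.

Some natural questions are not answered by this method.
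The grammars obtained here are very large, and their concatenations are not claimed to be unambiguous.
Is there a small conjunctive grammar for the copy language, or an unambiguous one?
Is the language $\{ww \mid w \in L\}$ conjunctive for every conjunctive $L$?
Finally, is the set of primes in unary notation conjunctive?
No codes short enough for Lemma~\ref{Lm:delivery} are apparent in this case.

\end{document}
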